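\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\GG}{\mathcal G}
\newcommand{\F}{\mathbb F_2}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\cutrk}{cutrk}

\title{Decompositions along cuts of rank $r$ cost a factor $\omega^{\Theta(r)}$\\ in the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v r\'ak and Kr\'al' proved that decompositions along cuts of bounded rank preserve $\chi$-boundedness. Bonamy and Pilipczuk proved that they preserve polynomial $\chi$-boundedness, with a very large loss in the degree. We determine the loss up to a constant factor. If the parts of the decomposition hereditarily satisfy $\chi\le\omega^A$ and the cuts have rank at most $r$, then $\chi\le\omega^{A+9r+6}$. For integers $A\ge 6$, the exponent cannot be lowered below $A+\lfloor r/2\rfloor$. We also show that the optimal exponent for graphs of rank-width or clique-width at most $k$ is $\Theta(k)$. The previous lower bound was $\Omega(\log k)$.
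\end{abstract}

\section{Introduction}

Graphs are finite and simple, logarithms are binary, and $[n]=\{1,\dots,n\}$. For $S\subseteq V(G)$, let $\cutrk_G(S)$ be the rank over $\F$ of the adjacency matrix between $S$ and $V(G)\setminus S$.

We use the definitions of Dvo\v r\'ak and Kr\'al' \cite{DK}. A \emph{decomposition} of $G$ is a tree $T$ with a map $\tau:V(G)\to V(T)$. Each edge of $T$ defines a cut of $G$, and the \emph{rank} of the decomposition is the largest rank of such a cut. For a node $x$, the graph $G_{T,x}$ is obtained from $G$ by deleting all edges $uv$ for which $\tau(u)$ and $\tau(v)$ lie in the same component of $T-x$. The decomposition is \emph{$\GG$-bounded} if $G_{T,x}\in\GG$ for every node $x$.

The \emph{exponent} of a graph class is the infimum of all $D\ge0$ such that $\chi=O(\omega^D)$ on the class. We write $\rw$ for rank-width and $\cw$ for clique-width. Oum and Seymour \cite{OS} proved that $\rw(G)\le\cw(G)\le2^{\rw(G)+1}-1$.

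\subsection*{Previous results}

Let $\GG$ be a hereditary class on which $\chi\le f(\omega)$, and let $G$ have a $\GG$-bounded decomposition of rank at most $r$.

\begin{itemize}
\item Dvo\v r\'ak and Kr\'al' \cite{DK} proved that $\chi(G)$ is bounded in terms of $\omega=\omega(G)$. Their bound is roughly $\bigl(2^r(f(\omega)+1)\bigr)^{\omega}$.

\item Bonamy and Pilipczuk \cite{BP} proved a polynomial bound when $f$ is a polynomial. Their proof has $2^{O(d\log d)}$ rounds, where $d\le 2^r$ bounds the number of distinct neighbourhoods across a cut. Each round takes a product of colourings, which multiplies the exponent by a constant. For clique-width $k$, the exponent that one reads off from the proof is $2^{2^{O(k\log k)}}$.

\item Bourneuf and Thomass\'e \cite{BT} extended polynomial $\chi$-boundedness from bounded clique-width to bounded twin-width. We know of no earlier upper bound on the exponent for clique-width $k$ that is polynomial in $k$.

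\item In the special case of substitution, $f(\omega)=\omega^A$ leads to the exponent $3A+11$ by Chudnovsky, Penev, Scott and Trotignon \cite{CPST}. This was improved to $2A+3$ in \cite{BT}. Polynomial bounds for $1$-joins are due to Kim, Kwon, Oum and Sivaraman \cite{KKOS}.

\item The known lower bound on the exponent for clique-width or rank-width $k$ is $\Omega(\log k)$; see \cite{BP} and Ne\v set\v ril, Ossona de Mendez, Rabinovich and Siebertz \cite{NORS}.
\end{itemize}

\subsection*{New results}

Throughout, $f$ is a non-decreasing function from the positive integers to the positive integers. Define
\[
f^*(n)=\max\{f(m_1)\cdots f(m_s):\ s\ge0,\ m_1,\dots,m_s\ge2,\ m_1\cdots m_s\le n\}.
\]
If $f(a)f(b)\le f(ab)$ for all $a,b\ge2$, then $f^*\le f$. If $f(n)\le n^A$ for all $n$, then $f^*(n)\le n^A$. In every case $f^*(n)\le f(n)^{\log n}$.

\begin{theorem}\label{thm:main}
Let $\GG$ be a hereditary class with $\chi(H)\le f(\omega(H))$ for all non-empty $H\in\GG$. If a non-empty graph $G$ has a $\GG$-bounded decomposition of rank at most $r$, then
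\[
\chi(G)\le f^*(\omega(G))\cdot\omega(G)^{9r+6}.
\]
In particular, if $\chi\le\omega^A$ on $\GG$, then $\chi(G)\le\omega(G)^{A+9r+6}$.
\end{theorem}

So the loss in the exponent is additive, independent of $\GG$, and linear in the rank. This is best possible up to the constant factor.

\begin{theorem}\label{thm:tight}
Let $A\ge6$ and $r\ge0$ be integers. Let $\GG_A$ be the class of graphs all of whose induced subgraphs satisfy $\chi\le\omega^A$. The class of graphs with a $\GG_A$-bounded decomposition of rank at most $r$ has exponent between $A+\lfloor r/2\rfloor$ and $A+9r+6$.
\end{theorem}

\begin{theorem}\label{thm:width}
\leavevmode
\begin{enumerate}
\item[(a)] Every graph $G$ of rank-width or clique-width at most $k$ satisfies $\chi(G)\le\omega(G)^{9k+7}$.
\item[(b)] For all integers $j,t\ge1$ there is a graph $G$ with
\[
\rw(G)\le2j-1,\qquad \cw(G)\le2j,\qquad \omega(G)\le j(t-1)+1,\qquad \chi(G)\ge t^j.
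\]
\end{enumerate}
Hence the exponent for rank-width at most $k$ lies between $\lceil k/2\rceil$ and $9k+7$, and the exponent for clique-width at most $k$ lies between $\lfloor k/2\rfloor$ and $9k+7$.
\end{theorem}

\subsection*{Method and credit}

We follow each vertex down the decomposition tree and note the at most $\log\omega$ places where the clique number of its neighbourhood class halves. At each place we record a colour coming from $\GG$, a label of $O(r)$ bits, and $r+1$ clique numbers. Recording these clique numbers exactly would give only a quasi-polynomial bound. The main point is that a dimension count lets us round them so that together they occupy $O(r\log\omega)$ bits.

Colouring neighbourhood classes from the top down comes from \cite{DK}. Halving the clique number and grouping parts by their clique numbers is in the spirit of \cite{CPST,BT}. Lemma~\ref{lem:markers} is a linear-algebraic replacement for Colcombet's factorization theorem \cite{Col}, which was the tool used in \cite{BP}. The lower bound turns an on-line colouring strategy into a graph, an idea developed by Krawczyk and Walczak \cite{KW}. The only outside results used in the proofs are $\rw\le\cw$ and, for Theorem~\ref{thm:tight}, a theorem of \cite{BDW} stated in Section~\ref{sec:lower}.

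\section{Rooted layouts}

A \emph{layout} of a non-empty graph $G=(V,E)$ is a rooted tree whose set of leaves is $V$. We write $x\preceq y$ if $x$ is an ancestor of $y$, possibly equal to $y$. We write $x\prec y$ if also $x\ne y$. Let $V_x$ be the set of leaves $v$ with $x\preceq v$. A \emph{transversal} at a non-leaf node $x$ is a non-empty subset of $V_x$ with at most one vertex in $V_y$ for each child $y$ of $x$. For $S\subseteq V$ we abbreviate $\omega(G[S])$ to $\omega(S)$, with $\omega(\emptyset)=0$.

For $v\in V_x$, let $\row_x(v)\in\F^{V\setminus V_x}$ be the indicator vector of $N(v)\setminus V_x$. For non-empty $S\subseteq V_x$, let $\dim_x(S)$ be the dimension of the affine hull of $\{\row_x(v):v\in S\}$. Then $\dim_x(V_x)\le\cutrk_G(V_x)$. Deleting vectors or coordinates cannot increase the dimension, so
\begin{equation}\label{eq:mono}
\dim_x(S')\le\dim_y(S)\qquad\text{if }x\preceq y\text{ and }\emptyset\ne S'\subseteq S\subseteq V_y.
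\end{equation}

Both upper bounds follow from the next statement.

\begin{theorem}\label{thm:layout}
Let $r\ge0$ be an integer. Suppose $G$ has a layout in which $\dim_x(V_x)\le r$ for every node $x$, and $\chi(G[S])\le f(\omega(S))$ for every transversal $S$. Then $\chi(G)\le f^*(\omega(G))\,\omega(G)^{9r+6}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:layout}]
Root the decomposition tree $T$ anywhere. Attach each vertex $v$ as a new leaf below $\tau(v)$, and delete all nodes that have no new leaf as a descendant. This gives a layout. For an old node $x$, the set $V_x$ is either $V$ or one side of a cut of the decomposition, so $\dim_x(V_x)\le r$. At a leaf this dimension is $0$. If $S$ is a transversal at $x$, then $G[S]=G_{T,x}[S]\in\GG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(a) from Theorem~\ref{thm:layout}]
We have $\rw(G)\le k$ if and only if $G$ has a layout in which every node $x$ has at most two children and satisfies $\cutrk_G(V_x)\le k$. Transversals in such a layout have at most two vertices, so we may take $f(n)=n$. For clique-width, use $\rw\le\cw$.
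\end{proof}

A graph built by substitutions from a hereditary class $\GG$ has a layout with $r=0$ whose transversals induce graphs in $\GG$. So Theorem~\ref{thm:layout} also gives the exponent $A+6$ for substitution, which improves on $2A+3$ when $A>3$.

Sections~\ref{sec:markers}--\ref{sec:colouring} prove Theorem~\ref{thm:layout}.

\section{A lemma on affine maps along a forest}\label{sec:markers}

Let $F$ be a finite rooted forest. Add an element $\bot$ with $\bot\prec p$ for all $p\in F$. An \emph{$r$-system} on $F$ consists of
\begin{itemize}
\item a non-empty affine space $U_p$ over $\F$ of dimension at most $r$ for each $p\in F$, and a one-point space $U_\bot$;
\item affine maps $\pi_{q,p}:U_q\to U_p$ for $p\preceq q$, such that $\pi_{p,p}$ is the identity and $\pi_{q,o}=\pi_{p,o}\pi_{q,p}$ whenever $o\preceq p\preceq q$.
\end{itemize}
The \emph{rank} of an affine map is the dimension of its image.

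\begin{lemma}\label{lem:markers}
For every $r$-system on $F$ one can choose, for each $p\in F$, an injective map $\beta_p:U_p\to[4^r]$ and elements $\mu_0(p),\dots,\mu_r(p)\preceq p$ of $F\cup\{\bot\}$, with the following property.

Let $p\prec q$ be nodes of $F$, and let $p'$ be the child of $p$ with $p'\preceq q$. If $e\in U_p$ and $e'\in U_q$ satisfy $\beta_p(e)=\beta_q(e')$, then there is $j\in\{0,\dots,r\}$ such that
\begin{enumerate}
\item[(M1)] $p'\preceq\mu_j(q)$;
\item[(M2)] $\pi_{p,\mu_j(p)}(e)=\pi_{q,\mu_j(p)}(e')$;
\item[(M3)] $\pi_{p',p}$ has rank at least $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, take $\beta_p\equiv1$ and $\mu_0(p)=p$.

Let $r\ge1$. We may assume that $\dim U_p=r$ for all $p\in F$. Indeed, replace $U_p$ by $U_p\times\F^{r-\dim U_p}$, and for $p\prec q$ in $F$ use the map $(e,z)\mapsto(\pi_{q,p}(e),0)$. These maps have the same ranks as before, and a solution for the enlarged system restricts to a solution for the original one.

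\emph{Heads.} Define $b(p)\preceq p$ from the top down. If $p$ has a parent $\bar p$ in $F$ and $\pi_{p,b(\bar p)}$ is bijective, let $b(p)=b(\bar p)$. Otherwise let $b(p)=p$ and call $p$ a \emph{head}. Thus $b(p)$ is the lowest head that is an ancestor of $p$, and $\pi_{p,b(p)}$ is always bijective. For a head $h$, let $h^-$ be the lowest head that is a proper ancestor of $h$, or $\bot$ if there is none. Put $\bot^-=\bot$.

\emph{Lowering the dimension.} For a head $h$, the map $\pi_{h,h^-}$ is not injective. Choose a non-zero vector in the kernel of its linear part, and let $\theta_h:U_h\to U_h^*$ be the quotient by translation by this vector. Then $\dim U_h^*=r-1$, the map $\theta_h$ is two-to-one, and $\pi_{h,h^-}$ factors through $\theta_h$. Choose $s_h:U_h\to\{0,1\}$ that separates the two points of each fibre of $\theta_h$.

For heads $g\prec h$ we have $g\preceq h^-$, so there is a unique affine map $\pi^*_{h,g}:U^*_h\to U^*_g$ with
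\begin{equation}\label{eq:quot}
\pi^*_{h,g}\,\theta_h=\theta_g\,\pi_{h,g}.
\end{equation}
These maps satisfy the composition rule because each $\theta_h$ is surjective.

Let $\varepsilon(h)\in\{0,1\}$ be the parity of the number of heads that are proper ancestors of $h$. The heads of parity $\varepsilon$, ordered by $\preceq$, form a forest $F_\varepsilon$. The spaces $U_h^*$ and the maps $\pi^*_{h,g}$ give an $(r-1)$-system on it. Apply the induction hypothesis to $F_0$ and $F_1$ separately, obtaining $\beta_h^*$ and $\mu^*_0(h),\dots,\mu^*_{r-1}(h)$ for every head $h$.

For $p\in F$ and $e\in U_p$, put $h=b(p)$ and $\bar e=\pi_{p,h}(e)$. Define
\[
\beta_p(e)=\bigl(\varepsilon(h),\,s_h(\bar e),\,\beta_h^*(\theta_h\bar e)\bigr),\qquad
\mu_r(p)=p,\qquad \mu_j(p)=\mu_j^*(h)^-\quad(j<r).
\]
The triples lie in a fixed set of size $4^r$, and each $\beta_p$ is injective.

\emph{Verification.} Let $p,q,p',e,e'$ be as in the statement. Put $g=b(p)$ and $h=b(q)$, so that $g\preceq h$.

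Suppose first that $g=h$. Then $\beta_p(e)=\beta_q(e')$ gives $\pi_{p,g}(e)=\pi_{q,g}(e')$. Since $\pi_{p,g}$ is injective, $e=\pi_{q,p}(e')$. The bijection $\pi_{q,g}$ factors through $\pi_{p',p}$, which therefore has rank $r$. So $j=r$ works.

Now suppose that $g\prec h$. The two heads have the same parity $\varepsilon$. Let $g'$ be the child of $g$ in $F_\varepsilon$ with $g'\preceq h$. The points $\theta_g\pi_{p,g}(e)$ and $\theta_h\pi_{q,h}(e')$ have the same $\beta^*$-value. Let $j\le r-1$ be the index that the induction hypothesis gives for them. We check that this $j$ works.

By parity there is a head $g''$ with $g\prec g''\prec g'$. It is an ancestor of $q$, and it is not an ancestor of $p$ because $b(p)=g$. Hence $p'\preceq g''$. Since $g''\prec g'\preceq\mu_j^*(h)$, we get $g''\preceq\mu_j^*(h)^-=\mu_j(q)$. This proves (M1).

Let $a=\mu_j^*(g)$, so that $\mu_j(p)=a^-$. If $a=\bot$, then (M2) is trivial. Otherwise the induction hypothesis and \eqref{eq:quot} give $\theta_a\pi_{p,a}(e)=\theta_a\pi_{q,a}(e')$. Since $\pi_{a,a^-}$ factors through $\theta_a$, (M2) follows.

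Finally, $\pi^*_{g',g}$ has rank at least $j$, and by \eqref{eq:quot} so does $\pi_{g',g}$. This map factors through $\pi_{p',p}$, because $g\preceq p\prec p'\preceq g'$. This proves (M3).
\end{proof}

\section{One halving step}\label{sec:halving}

In this section and the next, fix $G=(V,E)$ and a layout as in Theorem~\ref{thm:layout}.

A \emph{cell at $x$} is a maximal set of vertices of $V_x$ with the same vector $\row_x$. We regard the node $x$ as part of the data of the cell. Let $C_x(v)$ be the cell at $x$ that contains $v$. The following facts are immediate.
\begin{itemize}
\item There are at most $2^r$ cells at each node. The only cell at the root is $V$.
\item If $x\preceq y\preceq v$, then $C_y(v)\subseteq C_x(v)$.
\item Two cells at incomparable nodes are disjoint. If there is an edge between them, then they are complete to each other.
\end{itemize}

Let $X$ be a cell at $x$ with $w=\omega(X)\ge2$. For $v\in X$, let $y$ be the first node on the path from $x$ to $v$ with $\omega(C_y(v))\le w/2$. This node exists and differs from $x$. Call $Y=C_y(v)$ a \emph{piece} of $X$. Write $y(Y)=y$, and let $p(Y)$ be the parent of $y$.

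All vertices of $Y$ lie in the same cell at $y$ and at each ancestor of $y$, so they all define the same piece and the same node. Hence the pieces partition $X$. By the choice of $y$,
\begin{equation}\label{eq:heavy}
C_{p(Y)}(v)\subseteq X\quad\text{and}\quad\omega(C_{p(Y)}(v))>w/2\qquad\text{for all }v\in Y.
\end{equation}
Put $m(Y)=\lfloor w/\omega(Y)\rfloor$, which is at least $2$.

\begin{lemma}\label{lem:step}
One can assign to each piece $Y$ of $X$ integers
\[
\gamma(Y)\in[f(m(Y))],\qquad\lambda(Y)\in[2^{3r+1}],\qquad 0\le c_0(Y),\dots,c_r(Y)<w/2
\]
with the following property.

Let $Y\ne Y'$ be pieces with the same values of $m$, $\gamma$ and $\lambda$, and let $u\in Y$ and $v\in Y'$ be adjacent. Let $t$ be the lowest common ancestor of $u$ and $v$. After possibly exchanging $(u,Y)$ with $(v,Y')$, the following holds for some $j\in\{0,\dots,r\}$, where $y=y(Y)$ and $z$ is the child of $t$ with $z\preceq u$:
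\begin{enumerate}
\item[(i)] $c_j(Y')\ge c_j(Y)+\omega(C_z(u))$;
\item[(ii)] either $z=y$, or $y\preceq t$ and $\dim_y(X\cap V_t)\ge\max(1,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define labels $\alpha$, $\gamma$ and $\beta$ in turn. The label $\lambda$ will be the pair $(\alpha,\beta)$.

\emph{The label $\alpha$.} We choose $\alpha(Y)\in[2^{r+1}]$ so that distinct pieces $Y_0,Y$ get different labels whenever
\begin{enumerate}
\item[(A1)] $y(Y_0)=y(Y)$, or
\item[(A2)] $y(Y_0)\preceq p(Y)$ and $Y_0\cap V_{p(Y)}\ne\emptyset$.
\end{enumerate}
Process the pieces $Y$ in order of non-decreasing depth of $y(Y)$. In (A2), the piece $Y_0$ is processed before $Y$. For a given $Y$, at most $2^r-1$ pieces $Y_0$ satisfy (A1). At most $2^r$ satisfy (A2), since these pieces are disjoint and each contains a cell at $p(Y)$. So a label is always available.

\emph{The label $\gamma$.} Consider the pieces with given values $p$, $\alpha$ and $m$. By (A1), they are cells at distinct children of $p$. Choosing one vertex from each gives a transversal $S$ at $p$. Two of these pieces are complete to each other if their representatives are adjacent, and otherwise there is no edge between them.

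Each of these pieces lies in $X$ and has clique number greater than $w/(m+1)$. Hence $\omega(S)\le m$. Colour $G[S]$ properly with $f(m)$ colours, and let $\gamma(Y)$ be the colour of the representative of $Y$. Then
\begin{equation}\label{eq:gamma}
\text{no edge joins distinct pieces with the same values of $p,\alpha,m,\gamma$.}
\end{equation}

\emph{The label $\beta$ and the numbers $c_j$.} Treat each value of $\alpha$ separately. Let $F$ be the set of nodes $p(Y)$ of the pieces with this value, viewed as a forest under $\preceq$. For $p\in F$, let $U_p$ be the affine hull of $\{\row_p(v):v\in X\cap V_p\}$. Put $V_\bot=V$, and let $U_\bot$ consist of the empty vector. For $p\preceq q$, let $\pi_{q,p}$ restrict a vector to the coordinates outside $V_p$. This is an $r$-system, and we apply Lemma~\ref{lem:markers} to it.

For a piece $Y$ with this value of $\alpha$, put $p=p(Y)$, take any $v\in Y$, and define
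\[
\beta(Y)=\beta_p(\row_p(v)),\qquad c_j(Y)=\omega\bigl((N(v)\cap X)\setminus V_{\mu_j(p)}\bigr).
\]
These do not depend on the choice of $v$. The set in the definition of $c_j(Y)$ lies in $X\setminus V_p$ and is complete to $C_p(v)$. Hence $c_j(Y)<w/2$ by \eqref{eq:heavy}. The pair $\lambda=(\alpha,\beta)$ takes at most $2^{r+1}4^r=2^{3r+1}$ values.

\emph{Verification.} Let $Y,Y',u,v$ be as in the statement, and put $p=p(Y)$ and $q=p(Y')$. If $p$ and $q$ were incomparable, then $C_p(u)$ and $C_q(v)$ would be complete to each other, and \eqref{eq:heavy} would give $\omega(X)>w$. Also $p\ne q$ by \eqref{eq:gamma}. So we may assume $p\prec q$.

Let $F$ be the forest for the common value of $\alpha$. Let $p'$ be the child of $p$ in $F$ with $p'\preceq q$. Then $p'=p(Y'')$ for some piece $Y''\ne Y$ with $\alpha(Y'')=\alpha(Y)$. If $u\in V_{p'}$, then $y\preceq p'$ and $Y$ meets $V_{p'}$, contrary to (A2). So $u\notin V_{p'}$, while $v\in V_{p'}$. It follows that
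\begin{equation}\label{eq:position}
p\preceq t\prec p',\qquad y\preceq z,\qquad V_z\cap V_{p'}=\emptyset.
\end{equation}
Let $j$ be given by Lemma~\ref{lem:markers} for $e=\row_p(u)$ and $e'=\row_q(v)$.

To prove (i), let $K$ be a clique of size $c_j(Y)$ in $(N(u)\cap X)\setminus V_{\mu_j(p)}$. Let $K'$ be a maximum clique in $C_z(u)$, and note that $C_z(u)\subseteq Y\subseteq X$. The set $K$ lies outside $V_z$ and is complete to $u$, so it is complete to $K'$. Thus $K\cup K'$ is a clique in $X$ of size $c_j(Y)+\omega(C_z(u))$.

The vertex $v$ is complete to $K$ by (M2). It is complete to $K'$ because $v\notin V_z$ and $uv$ is an edge. Both $K$ and $K'$ avoid $V_{p'}$, which contains $V_{\mu_j(q)}$ by (M1). Therefore $K\cup K'\subseteq(N(v)\cap X)\setminus V_{\mu_j(q)}$, and (i) follows.

To prove (ii), note that $z=y$ if $t=p$. Otherwise $y\preceq t$. In this case $u,v\in X\cap V_t\subseteq V_y$ and $v\notin Y=C_y(u)$, so $\dim_y(X\cap V_t)\ge1$. By \eqref{eq:mono}, \eqref{eq:position} and (M3), we also have
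\[
\dim_y(X\cap V_t)\ge\dim_p(X\cap V_{p'})=\operatorname{rank}\pi_{p',p}\ge j.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:layout}}\label{sec:colouring}

Write $\omega=\omega(G)$. Fix an assignment as in Lemma~\ref{lem:step} for every cell with clique number at least $2$.

\subsection*{The chain of a vertex}

Let $v\in V$. Let $X_0=V$ be the cell at the root. As long as $\omega(X_i)\ge2$, let $X_{i+1}$ be the piece of $X_i$ that contains $v$. This gives cells
\[
X_0\supset X_1\supset\dots\supset X_\ell\ni v\qquad\text{at nodes}\qquad x_0\prec x_1\prec\dots\prec x_\ell,
\]
with $\omega(X_\ell)=1$. Put $w_i=\omega(X_i)$ and $e_i=\lfloor\log w_i\rfloor$. For $0\le i<\ell$, let $m_i,\gamma_i,\lambda_i,c_{ij}$ be the values of $m,\gamma,\lambda,c_j$ for $X_{i+1}$ as a piece of $X_i$. All of these depend on $v$. Since $2\le m_i\le w_i/w_{i+1}$, we have
\begin{equation}\label{eq:chain}
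2^\ell\le\prod_{i<\ell}m_i\le\omega,\qquad\lfloor\log\omega\rfloor=e_0>e_1>\dots>e_\ell=0.
\end{equation}

For $0\le i<h\le\ell$, define
\[
d_{i,h}=\dim_{x_{i+1}}(X_i\cap V_{x_h}).
\]
By \eqref{eq:mono}, $d_{i,h}$ is non-increasing in $h$. The next lemma says that all the halving steps share the same $r$ dimensions.

\begin{lemma}\label{lem:budget}
For every $h\le\ell$, we have $\sum_{i<h}d_{i,h}\le r$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the vectors $\row_{x_h}(v')-\row_{x_h}(v)$ with $v'\in V_{x_h}$. Then $\dim W\le r$. For $i\le h$, let $W_i$ be the subspace of vectors of $W$ that vanish on $V\setminus V_{x_i}$. Thus $W=W_0\supseteq W_1\supseteq\dots\supseteq W_h$.

Let $i<h$. Restriction to the coordinates outside $V_{x_{i+1}}$ is a linear map on $W_i$ with kernel $W_{i+1}$. For $v'\in X_i\cap V_{x_h}$, the vector $\row_{x_h}(v')-\row_{x_h}(v)$ lies in $W_i$, because $v$ and $v'$ are in the same cell at $x_i$. The restrictions of these vectors span a space of dimension $d_{i,h}$. Hence $d_{i,h}\le\dim W_i-\dim W_{i+1}$. Summing over $i$ proves the lemma.
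\end{proof}

Let $0\le i\le h<\ell$ and $0\le j\le r$. Call the pair $(i,j)$ \emph{active at $h$} if $h=i$, or if $h>i$ and $d_{i,h}\ge\max(1,j)$. By monotonicity, there is an index $k_{ij}$ with $i<k_{ij}\le\ell$ such that $(i,j)$ is active exactly at $h=i,\dots,k_{ij}-1$.

Fix $h<\ell$. There are $r+1$ active pairs with $i=h$. For each $i<h$, there are no active pairs if $d_{i,h}=0$, and at most $d_{i,h}+1\le2d_{i,h}$ otherwise. By Lemma~\ref{lem:budget}, at most $3r+1$ pairs are active at $h$. Summing over $h$, first with weight $1$ and then with weight $e_h-e_{h+1}$, gives
\begin{equation}\label{eq:sums}
\sum_{i,j}(k_{ij}-i)\le(3r+1)\ell,\qquad\sum_{i,j}(e_i-e_{k_{ij}})\le(3r+1)e_0.
\end{equation}

\subsection*{The colouring}

The colour of $v$ consists of the following data, where $0\le i<\ell$ and $0\le j\le r$:
\begin{enumerate}
\item[(C1)] the sequence $(m_0,\dots,m_{\ell-1})$;
\item[(C2)] the sequence $(e_0,\dots,e_\ell)$;
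\item[(C3)] the labels $\gamma_i$;
\item[(C4)] the labels $\lambda_i$;
\item[(C5)] the indices $k_{ij}$;
\item[(C6)] the rounded values $\lfloor c_{ij}/2^{e_{k_{ij}}}\rfloor$.
\end{enumerate}

\subsection*{The colouring is proper}

Suppose that adjacent vertices $u$ and $v$ have the same colour. Let $i$ be the largest index such that their chains agree in the cells $X_0,\dots,X_i$. The cell $X=X_i$ contains the edge $uv$, so $i<\ell$. Hence $u$ and $v$ lie in distinct pieces $Y$ and $Y'$ of $X$. These pieces have the same values of $m,\gamma,\lambda$.

Apply Lemma~\ref{lem:step}, exchanging $u$ and $v$ if necessary, to obtain $t$, $z$ and $j$. From now on, $x_h$, $X_h$, $w_h$ and $d_{i,h}$ refer to the chain of $u$. In particular $y(Y)=x_{i+1}$. Let $k=k_{ij}$. We claim that
\begin{equation}\label{eq:gap}
\omega(C_z(u))\ge w_k.
\end{equation}
If $k=\ell$, this holds because $w_\ell=1$. If $z=x_{i+1}$, it holds because $k\ge i+1$. In the remaining case, $i<k<\ell$ and $(i,j)$ is not active at $k$. Together with Lemma~\ref{lem:step}(ii), this gives
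\[
\dim_{x_{i+1}}(X_i\cap V_{x_k})=d_{i,k}<\max(1,j)\le\dim_{x_{i+1}}(X_i\cap V_t).
\]
So $V_t\not\subseteq V_{x_k}$. Both $t$ and $x_k$ are ancestors of $u$, so $t\prec x_k$, and hence $z\preceq x_k$. Thus $C_z(u)\supseteq X_k$, which proves \eqref{eq:gap}.

By Lemma~\ref{lem:step}(i) and \eqref{eq:gap},
\[
c_j(Y')\ge c_j(Y)+w_k\ge c_j(Y)+2^{e_k}.
\]
The vertices $u$ and $v$ have the same $k=k_{ij}$ and the same $e_k$. So their entries with index $(i,j)$ in (C6) differ, a contradiction.

\subsection*{The number of colours}

We bound the number of possibilities for each item, given the earlier items.

\begin{enumerate}
\item[(C1)] For real $a\ge1$, let $M(a)$ be the number of sequences of integers at least $2$ with product at most $a$, including the empty sequence. We show $M(a)\le a^2$ by induction on $\lfloor a\rfloor$. If $a<2$, then $M(a)=1$. If $a\ge2$, then
\[
M(a)=1+\sum_{2\le m\le a}M(a/m)\le1+\Bigl(\frac{\pi^2}{6}-1\Bigr)a^2\le a^2.
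\]
By \eqref{eq:chain}, there are at most $\omega^2$ possibilities.

\item[(C2)] The sequence is determined by a subset of $\{0,\dots,e_0-1\}$. There are at most $2^{e_0}\le\omega$ possibilities.

\item[(C3)] There are at most $\prod_i f(m_i)\le f^*(\omega)$ possibilities.

\item[(C4)] There are at most $2^{(3r+1)\ell}\le\omega^{3r+1}$ possibilities.

\item[(C5)] List the positive integers $k_{ij}-i$ in a fixed order. The list is determined by its set of partial sums, which by \eqref{eq:sums} is a subset of $[(3r+1)\ell]$. There are at most $\omega^{3r+1}$ possibilities.

\item[(C6)] Since $0\le c_{ij}<w_i/2<2^{e_i}$, the entry with index $(i,j)$ takes at most $2^{e_i-e_{k_{ij}}}$ values. By \eqref{eq:sums}, there are at most $2^{(3r+1)e_0}\le\omega^{3r+1}$ possibilities.
\end{enumerate}

The product of these bounds is $f^*(\omega)\,\omega^{9r+6}$. This completes the proof of Theorem~\ref{thm:layout}, and with it the proofs of Theorems~\ref{thm:main} and~\ref{thm:width}(a).\qed

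\section{Lower bounds}\label{sec:lower}

We give an operation that multiplies the chromatic number by at least $t$, adds at most $t-1$ to the clique number, and adds at most $2$ to the width.

Let $H$ be a non-empty graph and let $t\ge1$ be an integer. Put $n=\chi(H)$ and $L=tn$. The \emph{band} of a word $\sigma$ over the alphabet $V(H)$ is $\lceil|\sigma|/n\rceil$. The vertices of the graph $Z_t(H)$ are the words of lengths $1,\dots,L$, so their bands lie in $[t]$. There are two kinds of edges:
\begin{itemize}
\item $\sigma a$ is adjacent to $\sigma b$ whenever $0\le|\sigma|<L$ and $ab\in E(H)$;
\item every word is adjacent to each of its non-empty prefixes that lies in an earlier band.
\end{itemize}
For $0\le|\sigma|<L$ and $B\subseteq V(H)$, let $S(\sigma,B)$ be the set of vertices that begin with $\sigma a$ for some $a\in B$. This includes the words $\sigma a$ themselves.

Recall that $\cw(H)\le k$ means that $H$ can be built from single vertices with labels in $[k]$ by three operations: disjoint union, renaming a label, and adding all edges between two distinct labels. Such a construction is a \emph{$k$-expression}.

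\begin{lemma}\label{lem:Z}
The graph $Z=Z_t(H)$ satisfies
\begin{enumerate}
\item[(a)] $\chi(Z)\ge t\chi(H)$;
\item[(b)] $\omega(Z)\le\omega(H)+t-1$;
\item[(c)] $\cutrk_Z(S(\sigma,B))\le\cutrk_H(B)+2$ for all $\sigma$ and $B$;
\item[(d)] $\rw(Z)\le\rw(H)+2$;
\item[(e)] $\cw(Z)\le\cw(H)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a proper colouring of $Z$. Starting from the empty word $\sigma_0$, we find words $\sigma_1,\dots,\sigma_L$ with distinct colours, each extending the previous word by one letter. Suppose that $\sigma_s$ has been found, where $s<L$. The words $\sigma_sa$ with $a\in V(H)$ induce a copy of $H$, so they use at least $n$ colours. They are adjacent to all of $\sigma_1,\dots,\sigma_s$ except those in their own band, and there are at most $n-1$ such exceptions. So some word $\sigma_sa$ has a new colour, and we take it as $\sigma_{s+1}$.

(b) Let $\sigma a$ be a longest word in a clique. The words of the same length in the clique have the form $\sigma b$, and there are at most $\omega(H)$ of them. The shorter words in the clique are prefixes of $\sigma a$. They lie in distinct bands, all earlier than the band of $\sigma a$. So there are at most $t-1$ of them.

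(c) Consider the matrix of the cut, with rows indexed by $S(\sigma,B)$. A non-zero column belongs either to a word $\sigma b$ with $b\notin B$, or to a non-empty prefix of $\sigma$ (possibly $\sigma$ itself). The columns of the first kind form the matrix of the cut of $B$ in $H$, padded with zero rows. A column of the second kind is one of two vectors. It is the all-ones vector if the prefix has band less than $\lceil(|\sigma|+1)/n\rceil$. Otherwise it is the indicator vector of the words with band greater than $\lceil(|\sigma|+1)/n\rceil$.

(d) Take a layout of $H$ with at most two children per node that witnesses $\rw(H)$. Make one copy of it for each word $\sigma$ with $0\le|\sigma|<L$. Consider the leaf $a$ of the copy for $\sigma$. If $|\sigma a|=L$, identify this leaf with the vertex $\sigma a$. Otherwise give it two children: a new leaf $\sigma a$, and the root of the copy for $\sigma a$.

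This is a layout of $Z$ with at most two children per node. Each set $V_x$ in it is a singleton or a set $S(\sigma,B)$ with $\cutrk_H(B)\le\rw(H)$. Now apply (c).

(e) Fix a $k$-expression for $H$. For $|\sigma|<L$, let $D_\sigma$ be the subgraph induced by $S(\sigma,V(H))$. Give label $k+1$ to its words in the band of $\sigma$, and label $k+2$ to its words in later bands. For $|\sigma|=L$, let $D_\sigma$ be empty. We build $D_\sigma$ with $k+2$ labels by downward induction on $|\sigma|$.

In the expression for $H$, replace the creation of each vertex $a$ with label $i$ by three steps: create $\sigma a$ with label $i$, take the disjoint union with $D_{\sigma a}$, and add all edges between labels $i$ and $k+2$. The remaining operations of the expression involve only labels in $[k]$. So they create exactly the copy of $H$ on the words $\sigma a$.

At the end, rename all labels in $[k]$ to $k+1$. If the band of $\sigma$ is earlier than the band of the words $\sigma a$, then also rename $k+1$ to $k+2$. The result is $D_\sigma$. For the empty word, this graph is $Z$.
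\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(b)]
Start with $K_t$, which has rank-width at most $1$ and clique-width at most $2$. Apply $Z_t$ a total of $j-1$ times and use Lemma~\ref{lem:Z}. For fixed $j$, the resulting graphs have $\omega\le jt$ and $\chi\ge t^j$. Letting $t\to\infty$ shows that any class containing them has exponent at least $j$.
\end{proof}

For Theorem~\ref{thm:tight} we use the following theorem of Bria\'nski, Davies and Walczak \cite[Theorem~1]{BDW}. If $g$ is an integer-valued function with $g(1)=1$ and $g(s)\ge\binom{3s+1}{3}$ for all $s\ge2$, then there is a hereditary class in which the maximum chromatic number of a graph with clique number $s$ equals $g(s)$, for every $s\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bound follows from Theorem~\ref{thm:main}.

For the lower bound, put $g(1)=1$ and $g(s)=s^A-2$ for $s\ge2$. The quoted theorem applies, since $\binom{3s+1}{3}<\frac92s^3\le s^6-2$ for $s\ge2$. So for every $t\ge2$ there is a graph $H$ with $\omega(H)=t$ and $\chi(H)=t^A-2$, all of whose non-empty induced subgraphs satisfy $\chi\le g(\omega)$.

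Call a rooted decomposition $(T,\tau)$ of a graph $G$ \emph{good} if every set $\tau^{-1}(x)$ induces a copy of $H$, and the ends of every edge of $G$ are mapped to comparable (possibly equal) nodes.

We claim that a good decomposition is $\GG_A$-bounded. In $G_{T,x}$, the vertices mapped to proper descendants of $x$ form a stable set. So do the vertices mapped to non-descendants of $x$. The remaining vertices induce $H$. Hence an induced subgraph of $G_{T,x}$ with clique number $s\ge2$ has chromatic number at most $g(s)+2=s^A$. The case $s\le1$ is trivial, and the claim follows.

Next, suppose that a graph $G$ has a good decomposition $(T,\tau)$ of rank at most $\rho$. We construct a good decomposition of $Z_t(G)$ of rank at most $\rho+2$. Take a copy $T_\sigma$ of $T$ for each word $\sigma$ over $V(G)$ with $0\le|\sigma|<t\chi(G)$. Map the vertex $\sigma a$ to the copy of $\tau(a)$ in $T_\sigma$. If $T_{\sigma a}$ exists, make its root a child of that node.

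Every node receives a copy of $H$, and both kinds of edges of $Z_t(G)$ have their ends at comparable nodes. So the decomposition is good. Each of its cuts has a side $S(\sigma,B)$, where $B$ is either $V(G)$ or a side of a cut of $(T,\tau)$. By Lemma~\ref{lem:Z}(c), its rank is at most $\rho+2$.

The graph $H$ has a one-node good decomposition, which has rank $0$. Apply $Z_t$ to $H$ a total of $j=\lfloor r/2\rfloor$ times. The resulting graph has a $\GG_A$-bounded decomposition of rank at most $r$. Its clique number is at most $(j+1)t$, and its chromatic number is at least $t^j(t^A-2)$. Letting $t\to\infty$ shows that the exponent is at least $A+j$.
\end{proof}

\end{document}
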